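# Freezing VMO coefficients with weights: a short proof of global Sobolev regularity for homogeneous Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi and Bramanti proved global $W^{2,p}_X$ estimates for $\sum a_{ij}(x)X_iX_j$, where the $X_i$ are homogeneous Hörmander vector fields on $\mathbb R^n$ and the $a_{ij}$ are in VMO. We give a short proof. We freeze the coefficients by a finite partition of unity in the space of matrices, and use its pieces as weights in the classical constant-coefficient estimate on a Carnot group. Fubini's theorem turns the resulting estimate on one ball of the group into the global estimate on $\mathbb R^n$. Small mean oscillation suffices. We also give a short proof of their higher-order regularity theorem.

## 1. Results

Let $X_1,\dots,X_m$ be smooth real vector fields on $\mathbb R^n$, linearly independent over $\mathbb R$, and let $\mathfrak g$ be the Lie algebra they generate. We assume:

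* $X_i(f\circ\delta_\lambda)=\lambda(X_if)\circ\delta_\lambda$, where $\delta_\lambda x=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n)$ and $1=\sigma_1\le\dots\le\sigma_n$;
* the fields in $\mathfrak g$ span $\mathbb R^n$ at the origin, and $\dim\mathfrak g\ge3$.

These are hypotheses (H.1)–(H.3) of [BB], except that [BB] requires $\dim\mathfrak g>n\ge2$. Our version also includes Carnot groups.

The control distance $d_X(x,y)$ is the infimum of those $r$ for which an absolutely continuous curve $\gamma:[0,1]\to\mathbb R^n$ joins $x$ to $y$ with $\gamma'=\sum c_i(t)X_i(\gamma)$ and controls $|c_i|\le r$. Its balls are $B_X(x,r)$. The space $W^{k,p}_X$ has norm $\sum_{|I|\le k}\|X_Iu\|_p$, where $X_I=X_{i_1}\cdots X_{i_{|I|}}$ acts on distributions.

Write $Xu=(X_iu)$, $X^2u=(X_iX_ju)$, $A:F=\sum A_{ij}F_{ij}$ and $|A|^2=A:A$. The mean of $f$ over $E$ is $\langle f\rangle_E$.

Fix $1<p<\infty$ and $0<\nu\le1$. Let $\mathcal M$ be the compact set of symmetric $m\times m$ matrices with eigenvalues in $[\nu,\nu^{-1}]$. For measurable $a:\mathbb R^n\to\mathcal M$ put
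$$
Lu=a:X^2u,\qquad \omega(R)=\sup_{x\in\mathbb R^n,\ r\le R}\big\langle\,|a-\langle a\rangle_{B_X(x,r)}|\,\big\rangle_{B_X(x,r)}.
$$

**Theorem 1.** *There are $\omega_0,C>0$, depending only on the vector fields, $p$ and $\nu$, with the following property. If $\omega(R)\le\omega_0$ for some $R>0$, then every $u\in W^{2,p}_X(\mathbb R^n)$ satisfies*
$$
\|X^2u\|_p+R^{-1}\|Xu\|_p\le C\big(\|Lu\|_p+R^{-2}\|u\|_p\big).
$$
*In particular, if $a\in VMO$, that is, $\omega(R)\to0$ as $R\to0$, then*
$$
\|u\|_{W^{2,p}_X}\le c\,(\|Lu\|_p+\|u\|_p),
$$
*where $c$ depends only on the vector fields, $p$, $\nu$ and the VMO modulus of $a$.*

**Theorem 2.** *Let $k\ge1$ and $a\in W^{k,\infty}_X(\mathbb R^n)$. If $u\in W^{2,p}_X(\mathbb R^n)$ and $Lu\in W^{k,p}_X(\mathbb R^n)$, then $u\in W^{k+2,p}_X(\mathbb R^n)$ and*
$$
\|u\|_{W^{k+2,p}_X}\le c\,\big(\|Lu\|_{W^{k,p}_X}+\|u\|_p\big),
$$
*where $c$ depends only on the vector fields, $k$, $p$, $\nu$ and $\|a\|_{W^{k,\infty}_X}$.*

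### Previous work

The VMO statement of Theorem 1, and Theorem 2, are the main results of Biagi and Bramanti [BB, Theorems 1.4 and 1.5].

For uniformly elliptic operators, VMO estimates are due to Chiarenza, Frasca and Longo [CFL], who used commutators and spherical harmonics. Krylov [K] found another method, based on sharp functions. For Hörmander fields, constant coefficients were treated by Folland [F1] and Rothschild–Stein [RS], and globally for homogeneous fields in [BBB]. Local VMO estimates are due to Bramanti and Brandolini [BrB], and were reproved on Carnot groups by Krylov's method in [BT]. Faini [Fa] recently obtained the global Schauder analogue by lifting to a group.

The only earlier proof of the global VMO estimate that I know is the one in [BB]. It starts from a global fundamental solution on $\mathbb R^n$, with derivative bounds uniform in the frozen matrix. It builds representation formulas and an $L^p$ theory for the associated singular integrals, and then proves sharp-function estimates. It globalizes with a covering and cutoff functions, using volume estimates of Nagel–Stein–Wainger type. For Theorem 2 it repeats the scheme at higher order and quotes a local regularity theorem for variable coefficients.

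### What is new

The contribution is the proof, which replaces that construction by two arguments.

1. **Freezing in the range of the coefficients (§4).** Let $\chi$ be a cutoff near a matrix $A$. If $a$ has small mean oscillation, then $(\chi(a)+\varepsilon)^p$ is a Muckenhoupt weight with constant at most $2$, and it is concentrated where $a\approx A$. Finitely many such weights reduce the problem to finitely many constant matrices. No estimate uniform in $A$ is needed. I have not seen this argument elsewhere. The link between weights and small mean oscillation is classical, and is used for commutators in [CRW].

2. **Averaging over orbits (§2).** A Carnot group acts on $\mathbb R^n$ preserving Lebesgue measure. One application of Fubini's theorem lifts the hypothesis on $a$ to the group, and another brings the estimate back. We do not even need the doubling property of the balls $B_X$. The action underlies the liftings of [F2, BiBo] and is also used in [CCL]. The descent is the transference method of Calderón and Coifman–Weiss [CW].

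Apart from basic facts on Lie groups and distributions, we quote two classical results, stated in §3: Folland's theorem for a single sub-Laplacian on a Carnot group, and the weighted Calderón–Zygmund inequality. Neither involves variable coefficients. An optional appendix proves directly the one consequence of the weighted inequality that we use.

## 2. The group action

Let $V_j$ be the span of the commutators of length $j$ of the $X_i$. If $\sum c_l\partial_l\in V_j$, then $c_l$ is homogeneous of degree $\sigma_l-j$. A smooth homogeneous function of negative degree vanishes. Hence $V_j=0$ for $j>\sigma_n$, and $c_l$ depends only on $x_1,\dots,x_{l-1}$.

It follows that $\mathfrak g=\bigoplus V_j$ is a finite-dimensional stratified Lie algebra of complete, divergence-free fields. These span $\mathbb R^n$ at every point, because the set where they do is open, dilation invariant and contains $0$.

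Let $G$ be the simply connected group with Lie algebra $\mathfrak g$. It is a Carnot group of homogeneous dimension $Q\ge3$. Let $Y_i$ be the left-invariant field corresponding to $X_i$, and let $d$ be the control distance of the $Y_i$. Its balls are $B(g,r)=gB_r$, with Haar measure $r^Q|B_1|$. Put $\Omega=B_1$.

Sobolev spaces on $G$ are defined using the $Y_i$. Mollification on the left commutes with the $Y_i$, so mollifying and cutting off shows that $C_c^\infty(G)$ is dense in $W^{j,p}(G)$.

A finite-dimensional Lie algebra of complete vector fields integrates to a right action of its simply connected group [Le, Theorem 20.16]. Thus $G$ acts smoothly on $\mathbb R^n$, and $x\mapsto x\cdot\exp(tZ)$ is the flow of $Z\in\mathfrak g$. The action has three properties.

**(a)** Each map $x\mapsto x\cdot g$ preserves Lebesgue measure, since the fields are divergence free.

**(b)** $B_X(x,r)=x\cdot B_r$. Indeed, if $\gamma$ is the curve in $G$ starting at $e$ with given controls, then $x\cdot\gamma$ is the unique curve starting at $x$ with the same controls.

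**(c)** Each map $g\mapsto x\cdot g$ is a submersion, hence a coordinate projection in suitable local charts. So the pullback
$$
u^x(g)=u(x\cdot g)
$$
is defined for distributions $u$, and $u^x$ is in $L^p$ near $g$ if and only if $u$ is in $L^p$ near $x\cdot g$. The chain rule gives $Y_Iu^x=(X_Iu)^x$.

**Lemma 3 (lifting averages).** *For measurable $f\ge0$ on $\mathbb R^n$,*
$$
\langle f^x\rangle_{B_r}\le2^Q\langle f\rangle_{B_X(x,r)}.
$$

*Proof.* The set $E=B_X(x,r)=x\cdot B_r$ is open and bounded, and we may assume $f=0$ outside it. If $y=x\cdot h$ with $h\in B_r$, then $h^{-1}B_r\subset B_{2r}$. Therefore
$$
\int_{B_r}f(x\cdot g)\,dg\le\int_{B_{2r}}f(y\cdot g)\,dg .
$$
Integrating over $y\in E$ and using (a) gives $|E|\int_{B_r}f^x\le|B_{2r}|\int_Ef$. ∎

**Lemma 4 (descent).** *Let $U$ be a distribution on $\mathbb R^n$ and let $\Phi\in L^p(\mathbb R^n)$. Suppose that, for every $x$, $U^x\in L^p(B_{1/2})$ and $\|U^x\|_{L^p(B_{1/2})}\le\|\Phi^x\|_{L^p(\Omega)}$. Then $U\in L^p(\mathbb R^n)$ and $\|U\|_p\le2^{Q/p}\|\Phi\|_p$.*

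*Proof.* By (c), $U\in L^p_{\rm loc}$. Raise the hypothesis to the power $p$ and integrate in $x$. By (a), this gives $|B_{1/2}|\,\|U\|_p^p\le|\Omega|\,\|\Phi\|_p^p$. ∎

## 3. Two classical results

Write $f*K(g)=\int f(h)K(h^{-1}g)\,dh$. A *kernel of type $0$* is a distribution on $G$ that is homogeneous of degree $-Q$ and smooth away from $e$.

**(F)** (Folland [F1, Proposition 1.9, Theorem 2.1, Corollary 2.8].) *If $K$ has type $0$, then $f\mapsto f*K$ extends boundedly to $L^s(G)$ for $1<s<\infty$. If $Q\ge3$, each sub-Laplacian $\Delta$ on $G$ has a fundamental solution $\Gamma$, homogeneous of degree $2-Q$ and smooth away from $e$, and $v=(\Delta v)*\Gamma$ for $v\in C_c^\infty(G)$.*

For $A\in\mathcal M$, the operator $A:Y^2$ is the sub-Laplacian of the generators $A^{1/2}Y$. Let $\Gamma_A$ be its fundamental solution, and put $T_Af=f*Y^2\Gamma_A$. The entries of $Y^2\Gamma_A$ have type $0$. So $T_A$ is bounded on $L^p$, and by density
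$$
Y^2v=T_A(A:Y^2v)\qquad\text{for }v\in W^{2,p}(G).\tag{1}
$$
The kernel $\mathcal K(g,h)=(Y^2\Gamma_A)(h^{-1}g)$ and its transpose satisfy the standard estimates
$$
|\mathcal K(g,h)|\le\frac{C}{d(g,h)^Q},\qquad
|\mathcal K(g,h)-\mathcal K(g',h)|\le\frac{C\,d(g,g')}{d(g,h)^{Q+1}}\quad\text{if }d(g,h)\ge2d(g,g').\tag{2}
$$
Both follow from homogeneity, the second by integrating along a curve from $g$ to $g'$ with controls at most $\frac32d(g,g')$. The constants may depend on $A$ in any way.

**(W)** (Coifman–Fefferman [CF] in $\mathbb R^n$; see [Lo, §6] for spaces of homogeneous type.) *Let $S$ be a metric space with a Borel measure, in which balls of radius $r\le\operatorname{diam}S$ have measure comparable to $r^Q$. Let $T$ be a bounded linear operator on $L^2(S)$. Suppose that $Tf(g)=\int\mathcal K(g,h)f(h)\,dh$ off the support of $f$, where $\mathcal K$ and its transpose satisfy (2). Then there is a single constant $C$ such that $\int_S|Tf|^pw\le C\int_S|f|^pw$ for all weights $w$ with*
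$$
[w]_{A_p}:=\sup_{E\text{ ball of }S}\ \langle w\rangle_E\,\langle w^{-1/(p-1)}\rangle_E^{\,p-1}\le2 .
$$

We use (W) with $S=\Omega$, whose balls are the sets $B(g,r)\cap\Omega$ with $g\in\Omega$ and $r\le2$. To check the volume condition, join $e$ to $g$ by a curve $\gamma$ with controls at most $1$. The ball of radius $r/2$ about $\gamma(1-r/2)$ lies in $B(g,r)\cap\Omega$, so
$$
|B(g,r)\cap\Omega|\ge2^{-Q}|B(g,r)|.\tag{3}
$$

## 4. Freezing with weights

For a scalar or matrix function $b$ on $G$, put
$$
\operatorname{osc}b=\sup_B\frac1{|B|^2}\int_B\int_B|b(g)-b(h)|\,dg\,dh ,
$$
where $B$ ranges over balls of radius at most $2$. Clearly $\operatorname{osc}\chi(b)\le\operatorname{Lip}(\chi)\operatorname{osc}b$.

Throughout this section, $v\in W^{2,p}(G)$ is supported in $\Omega$, and $F=Y^2v$. No constant depends on $v$.

**Lemma 5.** *Each $A\in\mathcal M$ has a constant $C_A>0$ with the following property. For every $\varepsilon\in(0,1)$ there is $\eta(A,\varepsilon)>0$ such that, if $0\le b\le1$ and $\operatorname{osc}b\le\eta(A,\varepsilon)$, then*
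$$
\|bF\|_p\le C_A\,\|(b+\varepsilon)\,(A:F)\|_p .
$$

The point is that $C_A$ does not depend on $\varepsilon$.

*Proof.* Put $w=(b+\varepsilon)^p$ and $s=1/(p-1)$. The function $(t,t')\mapsto(t/t')^s$ is Lipschitz on $[\varepsilon^p,2^p]^2$ and equals $1$ on the diagonal. Hence, for every ball $E$ of $\Omega$,
$$
\langle w\rangle_E^{\,s}\,\langle w^{-s}\rangle_E
=\big\langle(\langle w\rangle_E/w)^s\big\rangle_E
\le1+c_\varepsilon\big\langle|w-\langle w\rangle_E|\big\rangle_E
\le1+c'_\varepsilon\operatorname{osc}b ,
$$
where the last step uses (3). So $[w]_{A_p}\le2$ on $\Omega$ once $\operatorname{osc}b$ is small enough. Apply (W) to the entries of $1_\Omega T_A1_\Omega$, with $f=A:F$, and use (1). ∎

**Proposition 6.** *There are $\eta_0,C>0$, depending only on the vector fields, $p$ and $\nu$, such that every measurable $\alpha:G\to\mathcal M$ with $\operatorname{osc}\alpha\le\eta_0$ satisfies*
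$$
\|F\|_p\le C\,\|\alpha:F\|_p .
$$

*Proof.* The sets $\{A':|A'-A|<1/(2C_A)\}$ cover the compact set $\mathcal M$. Choose a finite subcover, indexed by $A\in\mathcal F$, and a subordinate Lipschitz partition of unity $(\chi_A)_{A\in\mathcal F}$ on $\mathcal M$. Next choose $\varepsilon\in(0,1)$, and then $\eta_0>0$, so that
$$
4\varepsilon\sum_{A\in\mathcal F}C_A|A|\le1,\qquad \operatorname{Lip}(\chi_A)\,\eta_0\le\eta(A,\varepsilon)\quad(A\in\mathcal F).
$$

Lemma 5 now applies to $b_A=\chi_A(\alpha)$. Where $b_A\ne0$ we have $|A:F|\le|\alpha:F|+|F|/(2C_A)$. Therefore
$$
\|b_AF\|_p\le C_A\|\alpha:F\|_p+\tfrac12\|b_AF\|_p+\varepsilon C_A|A|\,\|F\|_p .
$$
Absorb the middle term and sum over $A$. Since $\sum b_A=1$,
$$
\|F\|_p\le\sum_{A\in\mathcal F}\|b_AF\|_p\le2\Big(\sum_{A\in\mathcal F}C_A\Big)\|\alpha:F\|_p+\tfrac12\|F\|_p .
$$
Absorbing the last term finishes the proof. ∎

## 5. Proof of Theorem 1

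Homogeneity gives $\delta_\lambda B_X(x,r)=B_X(\delta_\lambda x,\lambda r)$. Replacing $u$ and $a$ by $u\circ\delta_{R/2}$ and $a\circ\delta_{R/2}$, we may therefore assume $R=2$. Put $\omega_0=2^{-Q-1}\eta_0$.

Fix $x\in\mathbb R^n$. Given a ball $hB_r$ with $r\le2$, let $y=x\cdot h$ and $A=\langle a\rangle_{B_X(y,r)}$. By Lemma 3,
$$
\langle|a^x-A|\rangle_{hB_r}=\langle|a^y-A|\rangle_{B_r}\le2^Q\omega(2).
$$
Thus $\operatorname{osc}a^x\le2^{Q+1}\omega(2)\le\eta_0$.

Fix, independently of $x$, a function $\phi\in C_c^\infty(\Omega)$ with $\phi=1$ on $B_{1/2}$. By (c), $v=\phi u^x$ belongs to $W^{2,p}(G)$, and
$$
a^x:Y^2v=\phi\,(Lu)^x+2\sum_{i,l}(a_{il}X_lu)^x\,Y_i\phi+(ua)^x:Y^2\phi.\tag{4}
$$
Proposition 6 gives, with $C$ independent of $x$,
$$
\|(X^2u)^x\|_{L^p(B_{1/2})}\le C\,\big\|(|Lu|+|Xu|+|u|)^x\big\|_{L^p(\Omega)} .
$$
By Lemma 4,
$$
\|X^2u\|_p\le C\big(\|Lu\|_p+\|Xu\|_p+\|u\|_p\big).\tag{5}
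$$

It remains to remove $\|Xu\|_p$. Taylor's formula along the flow of $X_i$ reads
$$
u(x\cdot\exp tX_i)=u(x)+tX_iu(x)+\int_0^t(t-s)\,(X_i^2u)(x\cdot\exp sX_i)\,ds .
$$
It holds for smooth functions, hence for distributions. Taking $L^p$ norms and using (a), we get
$$
\|X_iu\|_p\le\frac t2\|X_i^2u\|_p+\frac2t\|u\|_p\qquad(t>0).\tag{6}
$$
Inequalities (5) and (6), with $t$ small, prove the theorem. ∎

## 6. Proof of Theorem 2

This proof needs no weights. We first recall a standard consequence of (F), with its usual proof (compare [F1, RS]).

**Lemma 7.** *$T_A$ is bounded on $W^{j,p}(G)$ for every integer $j\ge0$.*

*Proof.* Let $\widetilde Y_l$ be the right-invariant field that agrees with $Y_l$ at $e$. Choose a basis $\{Z\}$ of the right-invariant fields consisting of commutators of the $\widetilde Y_l$, with lengths $\ell(Z)$. Then $Y_i=\sum_Zq_ZZ$, where $q_Z$ is smooth and homogeneous of degree $\ell(Z)-1$.

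All these fields are skew-symmetric for Haar measure, so transposition gives $Y_iK=\sum_ZZ(q_ZK)$. Expand each $Z$ into products of $\ell(Z)$ fields $\widetilde Y_l$. If $K$ has type $0$, we obtain $Y_iK=\sum_l\widetilde Y_lK_{il}$, with each $K_{il}$ of type $0$. Hence, for $f\in C_c^\infty(G)$,
$$
Y_i(f*K)=f*Y_iK=\sum_l(Y_lf)*K_{il}.
$$
Iterate this identity, and apply (F) and density. ∎

**Choice of scale.** Keep $\phi$ from §5, and fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on the support of $\phi$. By Lemma 7 and the Leibniz rule, each $A\in\mathcal M$ has a radius $r_A>0$ with the following property. If $\|\alpha-A\|_{W^{k,\infty}(\Omega)}\le2r_A$, then
$$
Pf=\zeta\,(A-\alpha):T_Af
$$
has norm at most $\frac12$ on $W^{j,p}(G)$ for all $0\le j\le k$. Cover $\mathcal M$ by finitely many of the sets $\{A':|A'-A|<r_A\}$, indexed by $A\in\mathcal F$. Put $\tau=\frac13\min_{\mathcal F}r_A$.

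After a dilation depending only on $\tau$ and $\|a\|_{W^{k,\infty}_X}$, we may assume that
$$
\sum_{1\le|I|\le k}\|X_Ia\|_\infty\le\tau .
$$
By (c), the derivatives $Y_Ia^x$ obey the same bound. Mollifying and integrating along curves gives $|a^x(g)-a^x(h)|\le2\tau$ for almost all $g,h\in\Omega$. So for every $x$ there is $A\in\mathcal F$ with
$$
\|a^x-A\|_{W^{k,\infty}(\Omega)}\le r_A+3\tau\le2r_A .
$$

**Gain of one derivative.** Let $0\le j\le k$, and suppose that $u\in W^{j+1,p}_X$ in addition to the hypotheses of the theorem. Then
$$
\Phi=\sum_{|I|\le j}|X_ILu|+\sum_{|I|\le j+1}|X_Iu|\in L^p(\mathbb R^n).
$$
Fix $x$, choose $A\in\mathcal F$ as above, and take $\alpha=a^x$. Set
$$
v=\phi u^x,\qquad f=A:Y^2v\in L^p(G),\qquad\psi=a^x:Y^2v .
$$
By (4), $\psi\in W^{j,p}(G)$, with norm at most $C\|\Phi^x\|_{L^p(\Omega)}$.

By (1), $f-Pf=\psi$, so $f=\sum_{i\ge0}P^i\psi$ in $L^p(G)$. This series also converges in $W^{j,p}(G)$. Hence $Y^2v=T_Af\in W^{j,p}(G)$, and
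$$
\|(X_Iu)^x\|_{L^p(B_{1/2})}\le C\|\Phi^x\|_{L^p(\Omega)}\qquad(|I|=j+2).
$$
The constant is independent of $x$ because $\mathcal F$ is finite. Lemma 4 shows that $u\in W^{j+2,p}_X$ and
$$
\|u\|_{W^{j+2,p}_X}\le C\big(\|Lu\|_{W^{j,p}_X}+\|u\|_{W^{j+1,p}_X}\big).
$$
Apply this successively for $j=0,\dots,k$, and absorb the remaining first derivatives by (6). ∎

## Appendix. Lemma 5 without the weighted theorem

The proofs above are complete. For readers who prefer not to quote (W), here is a direct proof of Lemma 5. It adapts Strömberg's argument for commutators (see [J]), with the large parameter $\kappa$ used in [K, BB].

Let $M$ be the uncentered maximal operator on $G$, and let $H^\#(z)=\sup_{B\ni z}\langle|H-\langle H\rangle_B|\rangle_B$. We use the boundedness of $M$ on $L^t(G)$ for $t>1$, and the Fefferman–Stein inequality $\|H\|_p\le C\|H^\#\|_p$ for $H\in L^p(G)$ ([PS, Proposition 3.4] and density).

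Put $f=A:F$ and $H=bF-T_A(bf)$. Fix $1<q<s<p$ and $\kappa\ge2$. Let $z\in B=B(g_0,r)$, and write $\kappa B=B(g_0,\kappa r)$. Take $c=\langle b\rangle_{\kappa B}$ if $\kappa r\le2$, and $c=\langle b\rangle_\Omega$ otherwise. In both cases
$$
|b-c|\le1,\qquad\int_{\kappa B\cap\Omega}|b-c|\le|\kappa B|\operatorname{osc}b .
$$
By (1), $H=H_1+H_2$, where
$$
H_1=(b-c)F+T_A\big((c-b)f1_{\kappa B}\big),\qquad H_2=T_A\big((c-b)f1_{G\setminus\kappa B}\big).
$$
We have $|f|\le|A||F|$, and $F$ vanishes outside $\Omega$. The $L^q$ bound for $T_A$ and Hölder's inequality give
$$
\langle|H_1|\rangle_B\le C\kappa^{Q/q}\big\langle|b-c|^q|F|^q\big\rangle_{\kappa B}^{1/q}
\le C\kappa^{Q/q}(\operatorname{osc}b)^{\frac1q-\frac1s}\,(M|F|^s)(z)^{1/s}.
$$
For $g\in B$, (2) and a sum over dyadic annuli give
$$
|H_2(g)-H_2(g_0)|\le Cr\int_{G\setminus\kappa B}\frac{|F(h)|}{d(g_0,h)^{Q+1}}\,dh\le\frac C\kappa\,(M|F|)(z).
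$$
Thus $H^\#\le C\theta\,(M|F|^s)^{1/s}$, where $\theta=\kappa^{Q/q}(\operatorname{osc}b)^{1/q-1/s}+\kappa^{-1}$. It follows that $\|H\|_p\le C\theta\|F\|_p\le C'\theta\|f\|_p$.

Choose $\kappa$ large, and then $\eta(A,\varepsilon)$ small, so that $C'\theta\le\varepsilon$. Then
$$
\|bF\|_p\le\|T_A\|_{p\to p}\|bf\|_p+\varepsilon\|f\|_p ,
$$
which gives Lemma 5 with $C_A=\|T_A\|_{p\to p}+1$. ∎
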